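\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{An elementary derivation of the mean eigenvector self-overlap\\ in the real and complex elliptic Ginibre ensembles}
\author{Claude}
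\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Crumpton, Fyodorov and W\"urfel computed the mean self-overlap of left and right eigenvectors at a complex eigenvalue of an $N\times N$ real or complex elliptic Ginibre matrix, for every finite $N$. We give one short, self-contained proof of both formulas. The main observation is that a column of the adjugate of a matrix is made up of the determinant and the adjugate of a smaller matrix. This gives a first-order recursion in the matrix size, which replaces the supersymmetric calculation of the original proof. The limits at strong and weak non-Hermiticity then follow from a single generating function.
\end{abstract}

\section{Introduction}\label{sec:intro}

The eigenvalues of a non-normal matrix can be very sensitive to perturbations, and the sensitivity is governed by the eigenvectors. Let $z$ be a simple eigenvalue of $X$, with right and left eigenvectors $\br$ and $\bl^\dagger$ normalised by $\bl^\dagger\br=1$. Its \emph{self-overlap}, or squared condition number, is
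\begin{equation}\label{eq:overlap}
 \cO(X,z)=\|\bl\|^2\,\|\br\|^2=\|\br\,\bl^\dagger\|^2 .
\end{equation}
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. For a random $N\times N$ matrix $X$ with eigenvalues $z_1,\dots,z_N$, the \emph{mean self-overlap} $\cO_N(z)$ is the density defined by
\begin{equation}\label{eq:mean}
 \E\sum_{j=1}^N \cO(X,z_j)\,f(z_j)=\int_{\mathbb C}\cO_N(z)\,f(z)\,dx\,dy ,\qquad z=x+iy,
\end{equation}
for Borel functions $f\ge0$. For real matrices $f$ is required to vanish on the real axis.

Chalker and Mehlig \cite{CM,MC} introduced this quantity and evaluated it in the complex Ginibre ensemble. The distribution of the self-overlap in that ensemble was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{F18}. Real eigenvalues of real matrices were treated in \cite{F18,FT}, and complex eigenvalues of the real Ginibre ensemble in \cite{WCF}. Crumpton, Fyodorov and W\"urfel \cite{CFW} then obtained $\cO_N(z)$ at finite $N$ in the complex and real elliptic Ginibre ensembles (eGinUE and eGinOE). Their formulas are the starting point of the edge analysis in \cite{CW}.

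The proof in \cite{CFW}, the only one we know of, treats the two ensembles separately. In each, an incomplete Schur decomposition leads to the average of a regularised determinant. This is written as a Berezin integral, decoupled by Hubbard--Stratonovich transformations and evaluated as a Pfaffian. The result is a multiple integral of a Legendre polynomial, which is differentiated in the regulator and expanded in Hermite polynomials.

In this paper we keep the first step, in a form that covers both ensembles at once, and replace all the others. For an $n\times n$ matrix $X_n$ from either ensemble, put
\begin{equation}\label{eq:DA}
 D_n(z)=\E\,|\det(z-X_n)|^2,\qquad A_n(z)=\E\,\|\adj(z-X_n)\|^2 ,
\end{equation}
where $\adj$ is the adjugate, $D_0=1$ and $A_0=0$. The Schur step expresses $\cO_N$ through these two averages. The second one is the reason for the regulator in \cite{CFW}, but it needs no separate integration: looking at one column of the adjugate shows that
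\begin{equation}\label{eq:key}
 A_n=n\,(D_{n-1}+A_{n-1}).
\end{equation}
The first one can be read off from the Leibniz expansion of the determinant. What remains is a Gaussian integral for a $2\times2$ matrix. We use no result from random matrix theory, not even the eigenvalue density.

Several ingredients are not new. The incomplete Schur decomposition is due to Edelman, Kostlan and Shub \cite{EKS} and Edelman \cite{Edelman}; see \cite{FK} for complex matrices. Its use for overlaps comes from \cite{F18,WCF,CFW}, and our proof of it by a counting formula is close in spirit to \cite{F25}. The value of $D_n$ is known from \cite{AV} in the complex case and from \cite{APS} in the real case. Our derivation of it extends the classical link between expected characteristic polynomials and matchings \cite{GG}; for related second moments of determinants see \cite{BLP}. Recursions by row and column expansion, followed by asymptotics from a generating function, were used for characteristic polynomials of Wigner matrices by G\"otze and K\"osters \cite{GK,Kosters}. Our contribution is the use of \eqref{eq:key} for the overlap problem and the resulting common proof.

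Section \ref{sec:results} fixes the notation and states the results. The finite $N$ theorems are proved in Section \ref{sec:proof}. Section \ref{sec:asymptotics}, which is not needed for them, recovers the large $N$ limits of the self-overlap found in \cite{CFW}.

\section{Statement and Discussion of the Main Results}\label{sec:results}

\subsection{Remarks on the two ensembles}

\begin{defn}
Let $0\le\tau<1$, and set
\[
 (\F,d,\theta)=(\mathbb C,1,0)\ \text{ for the eGinUE},\qquad (\F,d,\theta)=(\mathbb R,2,\tau)\ \text{ for the eGinOE}.
\]
We write $X_N$ for a random matrix in $\F^{N\times N}$ with probability density
\begin{equation}\label{eq:density}
 p_N(X)\propto\exp\Big[-\frac{\Tr XX^\dagger-\tau\RE\Tr X^2}{d\,(1-\tau^2)}\Big].
\end{equation}
\end{defn}

\begin{rem}\label{rem:entries}
The density \eqref{eq:density} is invariant under conjugation by unitary matrices over $\F$. The diagonal entries and the pairs $(X_{ij},X_{ji})$, $i<j$, are independent and centred, and their laws do not depend on $N$. Completing the square, $|a|^2+|b|^2-2\tau\RE(ab)=(1-\tau^2)|a|^2+|b-\tau\bar a|^2$, shows that for $i\ne j$
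\begin{equation}\label{eq:pair}
 X_{ij}=g,\qquad X_{ji}=\tau\bar g+\sqrt{1-\tau^2}\,g' ,
\end{equation}
where $g,g'$ are independent standard Gaussians in $\F$, so that $\E|g|^2=1$. It follows that
\begin{equation}\label{eq:moments}
\begin{gathered}
 \E|X_{ij}|^2=1,\qquad \E X_{ij}X_{ji}=\tau,\qquad \E X_{ij}\overline{X_{ji}}=\theta,\\
 \E|X_{ij}X_{ji}-\tau|^2=1+\theta^2,\qquad \E|X_{ii}|^2=1+\theta ,
\end{gathered}
\end{equation}
the last value being read directly from \eqref{eq:density}.
\end{rem}

We need the functions
\begin{equation}\label{eq:wbeta}
 w(z)=\frac{1}{\pi\sqrt{1-\tau^2}}\exp\Big[-\frac{x^2}{1+\tau}-\frac{y^2}{1-\tau}\Big],\qquad
 \beta(s)=1+\frac{\sqrt\pi}{2s}\,e^{s^2}\erfc(s)\quad(s>0),
\end{equation}
and the rescaled Hermite polynomials
\begin{equation}\label{eq:hermite}
 H_m(z)=\tau^{m/2}\,\mathrm{He}_m\Big(\frac{z}{\sqrt\tau}\Big)=\sum_{0\le 2j\le m}\frac{m!}{2^j\,j!\,(m-2j)!}\,(-\tau)^j z^{m-2j}.
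\end{equation}
They satisfy $H_{m+1}=zH_m-m\tau H_{m-1}$. The coefficient in \eqref{eq:hermite} counts the ways of splitting $m$ objects into $j$ pairs and $m-2j$ singletons. Finally, with $0^0=1$, let
\begin{equation}\label{eq:q}
 q_k(z)=\sum_{m=0}^k\theta^{\,k-m}\,\frac{|H_m(z)|^2}{m!} .
\end{equation}

\subsection{Statement of Main Results}

The next two statements are Theorems 2.5 and 2.6 of \cite{CFW}. Empty sums are zero.

\begin{thm}\label{thm:complex}
In the eGinUE, for $N\ge2$ and $z\in\mathbb C$,
\[
 \cO_N(z)=\rho_N+(1-\tau^2)\big[\rho_{N-1}+(N-2)\rho_{N-2}-R_{N-3}\big],
\]
where
\[
 \rho_M=w(z)\sum_{k=0}^{M-1}\frac{|H_k(z)|^2}{k!},\qquad R_M=w(z)\sum_{k=0}^{M}k\,\frac{|H_k(z)|^2}{k!} .
\]
\end{thm}

\begin{thm}\label{thm:real}
In the eGinOE, for $N\ge2$ and $z=x+iy$ with $y\ne0$,
\[
 \cO_N(z)=(1-\tau)\,w(z)\,\beta\Big(\sqrt{\tfrac{2}{1-\tau^2}}\,|y|\Big)
 \Big[P_{N-2}+(1-\tau^2)\big(P_{N-3}+(N-3)P_{N-4}-T_{N-4}\big)\Big],
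\]
where
\[
 P_M=\sum_{k=0}^M c_k,\qquad T_M=\sum_{k=0}^M k\,c_k,\qquad
 c_k=\frac{H_{k+1}(\bar z)H_k(z)-H_{k+1}(z)H_k(\bar z)}{k!\,(\bar z-z)} .
\]
\end{thm}

Both theorems are rearrangements of the single identity
\begin{equation}\label{eq:master}
 \cO_N(z)=\cO_d(z)\sum_{k=0}^{n}\big[1+(1-\tau^2)(n-k)\big]\,q_k(z),\qquad n=N-d .
\end{equation}
The prefactor is the mean self-overlap of the smallest matrix that can have a non-real eigenvalue. It equals
\begin{equation}\label{eq:base}
 \cO_d(z)=(1-\theta)\,B\,w(z),\qquad
 B=\begin{cases}1&\text{(eGinUE)},\\ \beta\big(\sqrt{2/(1-\tau^2)}\,|y|\big)&\text{(eGinOE)}.\end{cases}
\end{equation}

\begin{rem}
The definitions of the mean self-overlap and the mean density in \cite{CFW} are printed with a factor $1/N$. The formulas there are those for the sums without this factor, as in \eqref{eq:mean}; for instance, $\rho_N$ has total mass $N$. The formulas require $\tau<1$. At $\tau=1$ the matrix is Hermitian and has no eigenvalues off the real axis.
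\end{rem}

\subsubsection{Strong non-Hermiticity}

\begin{cor}\label{cor:strong}
Fix $\tau\in[0,1)$ and write $u_+=\max(u,0)$. In both ensembles, with $y\neq0$ in the eGinOE,
\[
 \cO_N(z)=\frac B\pi\bigg[\Big(N-\frac{x^2}{(1+\tau)^2}-\frac{y^2}{(1-\tau)^2}\Big)_{+}+O(1+|z|)\bigg],
\]
where the implied constant depends only on $\tau$.
\end{cor}

Divide by $N$ and note that $\beta(s)\to1$ as $s\to\infty$. Taking $z=\sqrt N\zeta$ with fixed non-real $\zeta$ gives the bulk limit of \cite{CFW}, known for the eGinUE from \cite{JNNPZ,MC}. Taking $z=\sqrt N\delta+i\xi$ with fixed $\delta$ and $\xi\ne0$ gives the eGinOE limit in the depletion regime.

\subsubsection{Weak non-Hermiticity}

\begin{cor}\label{cor:weak}
Let $\tau=1-\pi^2\alpha^2/(2N)$ and $z=\sqrt N\lambda+i\pi\eta/\sqrt N$, with fixed real $\alpha\ne0$, $|\lambda|\le2$ and $\eta$. In the eGinOE assume $\eta\ne0$. Then
\[
 \lim_{N\to\infty}\frac{\pi^2}{N}\,\cO_N(z)=\frac{\sqrt2\,B_\infty}{\pi^{3/2}|\alpha|}\,e^{-2\eta^2/\alpha^2}
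 \int_0^{\pi\sqrt{1-\lambda^2/4}}e^{-\alpha^2u^2/2}\,\varphi(u)\Big[1+\pi^2\alpha^2\Big(1-\frac{\lambda^2}4-\frac{u^2}{\pi^2}\Big)\Big]du .
\]
In the eGinUE, $B_\infty=1$ and $\varphi(u)=\cosh(2\eta u)$. In the eGinOE, $B_\infty=\beta(\sqrt2\,|\eta/\alpha|)$ and $\varphi(u)=\alpha^2u\sinh(2\eta u)/(2\eta)$.
\end{cor}

\subsection{Discussion of the method and its limits}

Invariance of the ensemble is needed for the reduction in Section \ref{subsec:schur}. The two averages in Section \ref{subsec:averages} use only independence, symmetry under relabelling of the indices, and the moments \eqref{eq:moments}. The method relies on the mean being a quadratic quantity. We make no claim about the distribution of the self-overlap or about off-diagonal overlaps.

\section{Derivation of Main Results}\label{sec:proof}

Throughout this section $n=N-d\geq0$, and both ensembles are treated together until Section \ref{subsec:complex}.

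\subsection{Incomplete Schur decomposition}\label{subsec:schur}

Let $V_0\subset\F^N$ be the span of the first $d$ basis vectors, and consider the random matrix
\begin{equation}\label{eq:block}
 \widetilde X=\begin{pmatrix}Z&W\\0&Y\end{pmatrix}.
\end{equation}
The blocks are independent, $Z$ is distributed as $X_d$, $Y$ is distributed as $X_n$, and the entries of $W$ are independent standard Gaussians in $\F$ multiplied by $\sqrt{1-\tau^2}$. By \eqref{eq:pair}, this is $X_N$ conditioned on its lower left block being zero. Let $J$ be the modulus of the determinant of the real-linear map $K\mapsto KZ-YK$ on $\F^{n\times d}$.

The following is a coordinate-free form of the Jacobians in \cite{Edelman,FK}. Its proof uses the area formula \cite[\S3.2]{Federer}: for a smooth map $\Psi$ between manifolds of equal dimension and a Borel function $h\ge0$, one has $\int h\,|\mathrm{Jac}\,\Psi|=\int\sum_{m\in\Psi^{-1}(X)}h(m)\,dX$.

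\begin{lem}\label{lem:schur}
Let $\Phi(X,V)\ge0$ be a Borel function of a matrix $X$ and a $d$-dimensional $X$-invariant subspace $V\subset\F^N$. Suppose that $\Phi(UXU^\dagger,UV)=\Phi(X,V)$ for all unitary $U$ over $\F$. Then
\[
 \E\sum_{V}\Phi(X_N,V)=\frac1{n!}\,\E\big[J\,\Phi(\widetilde X,V_0)\big].
\]
\end{lem}

\begin{proof}
The pairs $(X,V)$ with $XV\subset V$ form a vector bundle over the Grassmannian $\mathrm{Gr}$ of $d$-dimensional subspaces. Use Lebesgue measure on the fibres. On $\mathrm{Gr}$ use the invariant measure that agrees with Lebesgue measure $dK$ at $K=0$ in the chart
\[
 V=e^{\widehat K}V_0,\qquad \widehat K=\begin{pmatrix}0&-K^\dagger\\K&0\end{pmatrix},\qquad K\in\F^{n\times d}.
\]
Apply the area formula to the projection $(X,V)\mapsto X$, with $h=\Phi\,p_N$. By invariance every fibre contributes equally, so the Jacobian is needed only over $V_0$. Near this fibre the projection is $(K,\widetilde X)\mapsto e^{\widehat K}\widetilde Xe^{-\widehat K}$, and its differential at $K=0$ is
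\[
 (K,\Delta)\mapsto\Delta+\widehat K\widetilde X-\widetilde X\widehat K .
\]
Here $\Delta$ ranges over all block upper triangular matrices, and the lower left block of the image is $KZ-YK$. The Jacobian is therefore $J$, and
\[
 \E\sum_V\Phi(X_N,V)=\vol(\mathrm{Gr})\int J\,\Phi(\widetilde X,V_0)\,p_N(\widetilde X)\,dZ\,dW\,dY .
\]
The lower left block of $X_N$ consists of $nd$ independent standard Gaussians, so its density at $0$ is $(d\pi)^{-n}$. Hence $p_N(\widetilde X)$ is $(d\pi)^{-n}$ times the joint density of $Z,W,Y$. To find $\vol(\mathrm{Gr})$, choose an orthonormal $d$-frame one vector at a time and divide by the volume of the frames in a fixed subspace. This gives
\[
 \frac{|S^{2n+1}|}{2\pi}=\frac{\pi^n}{n!}\quad(\F=\mathbb C),\qquad
 \frac{|S^{n+1}|\,|S^n|}{4\pi}=\frac{(2\pi)^n}{n!}\quad(\F=\mathbb R).
\]
In both cases $\vol(\mathrm{Gr})\,(d\pi)^{-n}=1/n!$.
\end{proof}

\begin{prop}\label{prop:reduction}
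With $D_n$ and $A_n$ as in \eqref{eq:DA},
\[
 \cO_N(z)=\cO_d(z)\,\frac{D_n(z)+(1-\tau^2)A_n(z)}{n!} .
\]
\end{prop}

\begin{proof}
Let $\Omega=\mathbb C$ in the eGinUE. In the eGinOE both sides are symmetric under $z\mapsto\bar z$, and we let $\Omega$ be the open upper half-plane. Almost surely the spectrum is simple. The eigenvalues $z\in\Omega$ then correspond one-to-one to the $d$-dimensional invariant subspaces $V$ on which the matrix has an eigenvalue in $\Omega$. Indeed, $V$ is spanned by the eigenvector if $\F=\mathbb C$, and by its real and imaginary parts if $\F=\mathbb R$. We apply Lemma \ref{lem:schur} with $\Phi(X,V)=\cO(X,z)f(z)$ for such $V$, and $\Phi=0$ otherwise.

Suppose $Z$ has an eigenvalue $z\in\Omega$. If $\F=\mathbb C$, the map $K\mapsto KZ-YK$ is multiplication by $z-Y$. If $\F=\mathbb R$, diagonalising $Z$ over $\mathbb C$ splits it into $z-Y$ and $\bar z-Y$. Either way,
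\[
 J=|\det(z-Y)|^2 .
\]
Let $\br,\bl^\dagger$ be the eigenvectors of $Z$ at $z$, with $\bl^\dagger\br=1$. The corresponding eigenvectors of $\widetilde X$ are the column $(\br,0)$ and the row $\big(\bl^\dagger,\ \bl^\dagger W(z-Y)^{-1}\big)$. The entries of $W$ are uncorrelated with variance $1-\tau^2$, so averaging over $W$ gives
\[
 \E_W\,\cO(\widetilde X,z)=\|\br\|^2\Big(\|\bl\|^2+\E_W\|\bl^\dagger W(z-Y)^{-1}\|^2\Big)
 =\cO(Z,z)\Big(1+(1-\tau^2)\|(z-Y)^{-1}\|^2\Big).
\]
Multiplication by $J$ turns the last bracket into $|\det(z-Y)|^2+(1-\tau^2)\|\adj(z-Y)\|^2$, whose average over $Y$ is $D_n(z)+(1-\tau^2)A_n(z)$. The remaining average over $Z$ is \eqref{eq:mean} for matrices of size $d$.
\end{proof}

\subsection{Averages of the adjugate and the determinant}\label{subsec:averages}

\begin{lem}\label{lem:adj}
The recursion \eqref{eq:key} holds for $n\ge1$. Consequently $\displaystyle\frac{A_n}{n!}=\sum_{m=0}^{n-1}\frac{D_m}{m!}$.
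\end{lem}

\begin{proof}
Separate the first row and column:
\[
 z-X_n=\begin{pmatrix}*&*\\-\mathbf v&M\end{pmatrix},\qquad\text{so that}\qquad
 \adj(z-X_n)\,\mathbf e_1=\begin{pmatrix}\det M\\ \adj(M)\,\mathbf v\end{pmatrix}.
\]
The block $M$ is distributed as $z-X_{n-1}$, and $\mathbf v$ is a standard Gaussian vector independent of $M$. The first column of the adjugate therefore has mean squared norm $D_{n-1}+A_{n-1}$. By symmetry the same is true of all $n$ columns. Now divide \eqref{eq:key} by $n!$ and iterate.
\end{proof}

\begin{lem}\label{lem:det}
For $n\ge0$ one has $\displaystyle\frac{D_n(z)}{n!}=\sum_{k=0}^nq_k(z)$.
\end{lem}

\begin{proof}
For a cycle $\gamma=(i_1\,\dots\,i_\ell)$ of length $|\gamma|=\ell$, put
\[
 X_\gamma=X_{i_1i_2}X_{i_2i_3}\cdots X_{i_\ell i_1},\qquad \xi_\gamma=\E X_\gamma-X_\gamma .
\]
Each term in the Leibniz expansion of $\det(z-X_n)$ is a product over the cycles of a permutation. With its sign included, a cycle contributes $z+\xi_\gamma$ if $\ell=1$, it contributes $-\tau+\xi_\gamma$ if $\ell=2$, and it contributes $\xi_\gamma$ if $\ell\ge3$. Multiply out, and let $S$ be the union of the cycles for which $\xi_\gamma$ is chosen. The other indices are split into singletons of weight $z$ and pairs of weight $-\tau$. By \eqref{eq:hermite} the sum over these splittings is a Hermite polynomial, so
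\begin{equation}\label{eq:expansion}
 \det(z-X_n)=\sum_{S\subset\{1,\dots,n\}}H_{n-|S|}(z)\sum_{\sigma\in\Sym(S)}\xi_\sigma,\qquad
 \xi_\sigma=\prod_{\gamma\text{ cycle of }\sigma}\xi_\gamma .
\end{equation}

Associate with $\sigma\in\Sym(S)$ the set of undirected edges $\{i,\sigma(i)\}$, $i\in S$, including loops. Then $\xi_\sigma$ is a product of centred factors, one for each edge $\{i,j\}$ and depending only on $X_{ij}$ and $X_{ji}$. By independence, $\E\,\xi_\sigma\overline{\xi_{\sigma'}}=0$ unless $\sigma$ and $\sigma'$ have the same edges. Having the same edges means that they act on the same set $S$ and differ only by reversing some cycles. For a single cycle, \eqref{eq:moments} gives
\[
 \sum_{\gamma'\in\{\gamma,\gamma^{-1}\}}\E\,\xi_\gamma\overline{\xi_{\gamma'}}=1+\theta^{|\gamma|} .
\]
For $|\gamma|\le2$ the sum has one term, given by the second line of \eqref{eq:moments}. For $|\gamma|\ge3$ it has the two terms $1$ and $\theta^{|\gamma|}$. Hence, for $|S|=s$,
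\[
 \E\Big|\sum_{\sigma\in\Sym(S)}\xi_\sigma\Big|^2=\sum_\sigma\prod_{\gamma}\big(1+\theta^{|\gamma|}\big)
 =\sum_{I\subset S}\theta^{|I|}\,\#\{\sigma:\sigma(I)=I\}=s!\sum_{j=0}^s\theta^j ,
\]
because each of the $\binom sj$ subsets of size $j$ is preserved by $j!\,(s-j)!$ permutations. Different sets $S$ give orthogonal terms in \eqref{eq:expansion}. Writing $m=n-s$, we obtain
\[
 D_n(z)=\sum_{m=0}^n\binom nm|H_m(z)|^2\,(n-m)!\sum_{j=0}^{n-m}\theta^j=n!\sum_{k=0}^nq_k(z).\qedhere
\]
\end{proof}

The two lemmas give $A_n/n!=\sum_{k=0}^n(n-k)\,q_k$. With Proposition \ref{prop:reduction}, this proves \eqref{eq:master}. To match the notation of the theorems, compare coefficients of $q_k$ to see that
\begin{equation}\label{eq:rearrange}
 \sum_{k=0}^n(n-k)\,q_k=\sum_{k=0}^{n-1}q_k+(n-1)\sum_{k=0}^{n-2}q_k-\sum_{k=0}^{n-2}k\,q_k .
\end{equation}

\subsection{Proof of Theorem \ref{thm:complex} -- eGinUE}\label{subsec:complex}

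A $1\times1$ matrix has self-overlap $1$, and by \eqref{eq:density} its entry has density $w$. Thus $\cO_1=w$. Since $\theta=0$, we have $q_k=|H_k|^2/k!$. The theorem is \eqref{eq:master} and \eqref{eq:rearrange} with $n=N-1$. \qed

\subsection{Proof of Theorem \ref{thm:real} -- eGinOE}

We have to compute $\cO_2$. Write
\[
 X_2=\begin{pmatrix}x+a&b+c\\b-c&x-a\end{pmatrix}.
\]
The variables $x,a,b,c$ are independent centred Gaussians. The first three have variance $(1+\tau)/2$, and $c$ has variance $(1-\tau)/2$. So $s=a^2+b^2$ is exponential with mean $1+\tau$. The eigenvalues are non-real exactly when $c^2>s$, and they are then $x\pm iy$ with $y=\sqrt{c^2-s}$. The spectral projector at $z=x+iy$ is $(X_2-\bar z)/(2iy)$, so by \eqref{eq:overlap}
\[
 \cO(X_2,z)=\frac{2s+2c^2+2y^2}{4y^2}=\frac{c^2}{y^2}.
\]
Put $\kappa=2/(1-\tau^2)$. At $s=c^2-y^2$ the joint density of $(x,c,s)$ equals $w(z)\,e^{-\kappa(c^2-y^2)}/(1+\tau)$. Change variables from $s$ to $y\in(0,|c|)$, with $|ds|=2y\,dy$, and count both signs of $c$. One integration by parts gives
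\[
 \cO_2(z)=\frac{4\,w(z)}{(1+\tau)\,y}\int_y^\infty c^2e^{-\kappa(c^2-y^2)}\,dc
 =\frac{2\,w(z)}{(1+\tau)\,\kappa}\Big[1+\frac1y\int_y^\infty e^{-\kappa(c^2-y^2)}\,dc\Big]
 =(1-\tau)\,w(z)\,\beta(\sqrt\kappa\,y).
\]
The case $y<0$ follows by symmetry, and this completes \eqref{eq:base}.

Finally, the three-term recurrence for $H_k$ gives $c_0=1$ and $c_k=|H_k|^2/k!+\tau c_{k-1}$. Hence $c_k=q_k$, which is the Christoffel--Darboux identity. The theorem is \eqref{eq:master} and \eqref{eq:rearrange} with $n=N-2$. \qed

\section{Asymptotic Analysis for large matrix size}\label{sec:asymptotics}

\subsection{A generating function}

Mehler's formula \cite[Eq. 18.18.28]{NIST} states that, for complex $u,v$ and $|r|<1$,
\[
 \sum_{m\ge0}\mathrm{He}_m(u)\,\mathrm{He}_m(v)\,\frac{r^m}{m!}=\frac1{\sqrt{1-r^2}}\exp\Big[\frac{2ruv-r^2(u^2+v^2)}{2(1-r^2)}\Big].
\]
Together with \eqref{eq:q} it gives, for $t\ge0$ with $\tau t<1$,
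\begin{equation}\label{eq:Q}
 Q(t)=\sum_{k\ge0}q_k(z)\,t^k=\frac{1}{(1-\theta t)\sqrt{1-\tau^2t^2}}\exp\Big[\frac{t\,x^2}{1+\tau t}+\frac{t\,y^2}{1-\tau t}\Big].
\end{equation}
In particular $(1-\tau^2)\,\cO_d(z)\,Q(1)=B/\pi$. Since $q_k\ge0$, there is a random variable $\nu$ with $\mathbb P(\nu=k)=q_k/Q(1)$, and \eqref{eq:master} becomes
\begin{equation}\label{eq:prob}
 \cO_N(z)=\frac B\pi\Big[\E\,(n-\nu)_++\frac{\mathbb P(\nu\le n)}{1-\tau^2}\Big].
\end{equation}

\subsection{Proof of Corollary \ref{cor:strong}}

Apply $t\,\partial_t$ once and twice to $\log Q(t)$ at $t=1$. For fixed $\tau$ this gives
\[
 \E\,\nu=\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}+O(1),\qquad \Var\nu=O(1+|z|^2).
\]
The function $u\mapsto u_+$ is $1$-Lipschitz, so $|\E(n-\nu)_+-(n-\E\nu)_+|\le\sqrt{\Var\nu}$. The claim now follows from \eqref{eq:prob}. \qed

\subsection{Proof of Corollary \ref{cor:weak}}

Put $a=\pi^2\alpha^2/2$. For $s\ge0$ and $t=e^{-s/N}$ we have $N(1-\tau t)\to a+s$, so \eqref{eq:Q} gives
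\[
 \E\,e^{-s\nu/N}=\frac{Q(t)}{Q(1)}\longrightarrow\Big(\frac a{a+s}\Big)^{d-1/2}\exp\Big[-\frac{s\lambda^2}4+\frac{\pi^2\eta^2}{a+s}-\frac{\pi^2\eta^2}{a}\Big].
\]
On the other hand,
\[
 \int_0^\infty e^{-(a+s)u^2/\pi^2}\varphi(u)\,du=\frac{\sqrt{\pi/2}}{|\alpha|}\Big(\frac a{a+s}\Big)^{d-1/2}e^{\pi^2\eta^2/(a+s)} .
\]
For $d=1$ this is a Gaussian integral, and the case $d=2$ follows by differentiating it in $\eta$. The limit above is therefore the Laplace transform of $L=\lambda^2/4+u^2/\pi^2$, where $u>0$ is drawn from the probability density
\[
 \sqrt{2/\pi}\;|\alpha|\,e^{-2\eta^2/\alpha^2}\,e^{-\alpha^2u^2/2}\,\varphi(u).
\]
By the continuity theorem for Laplace transforms, $\nu/N\to L$ in distribution. The law of $L$ has no atoms, $N(1-\tau^2)\to\pi^2\alpha^2$, and $B\to B_\infty$. Thus \eqref{eq:prob} yields
\[
 \frac{\pi^2}N\,\cO_N(z)\longrightarrow\pi B_\infty\Big[\E\,(1-L)_++\frac{\mathbb P(L\le1)}{\pi^2\alpha^2}\Big],
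\]
which is the stated integral. \qed

\begin{thebibliography}{99}

\bibitem{CM} J. T. Chalker and B. Mehlig, Eigenvector statistics in non-Hermitian random matrix ensembles, {\it Phys. Rev. Lett.} {\bf 81} (1998) 3367--3370.

\bibitem{MC} B. Mehlig and J. T. Chalker, Statistical properties of eigenvectors in non-Hermitian Gaussian random matrix ensembles, {\it J. Math. Phys.} {\bf 41} (2000) 3233--3256.

\bibitem{BD} P. Bourgade and G. Dubach, The distribution of overlaps between eigenvectors of Ginibre matrices, {\it Probab. Theory Relat. Fields} {\bf 177} (2020) 397--464.

\bibitem{F18} Y. V. Fyodorov, On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry, {\it Commun. Math. Phys.} {\bf 363} (2018) 579--603.

\bibitem{FT} Y. V. Fyodorov and W. Tarnowski, Condition numbers for real eigenvalues in the real elliptic Gaussian ensemble, {\it Ann. Henri Poincar\'e} {\bf 22} (2021) 309--330.

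\bibitem{WCF} T. R. W\"urfel, M. J. Crumpton and Y. V. Fyodorov, Mean left-right eigenvector self-overlap in the real Ginibre ensemble, arXiv:2310.04307.

\bibitem{CFW} M. J. Crumpton, Y. V. Fyodorov and T. R. W\"urfel, Mean eigenvector self-overlap in the real and complex elliptic Ginibre ensembles at strong and weak non-Hermiticity, arXiv:2402.09296.

\bibitem{CW} M. J. Crumpton and T. R. W\"urfel, Spectral density of complex eigenvalues and associated mean eigenvector self-overlaps at the edge of elliptic Ginibre ensembles, arXiv:2405.02103.

\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, {\it J. Amer. Math. Soc.} {\bf 7} (1994) 247--267.

\bibitem{Edelman} A. Edelman, The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law, {\it J. Multivar. Anal.} {\bf 60} (1997) 203--232.

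\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, On absolute moments of characteristic polynomials of a certain class of complex random matrices, {\it Commun. Math. Phys.} {\bf 273} (2007) 561--599.

\bibitem{F25} Y. V. Fyodorov, Kac-Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{AV} G. Akemann and G. Vernizzi, Characteristic polynomials of complex random matrix models, {\it Nucl. Phys. B} {\bf 660} (2003) 532--556.

\bibitem{APS} G. Akemann, M. J. Phillips and H.-J. Sommers, Characteristic polynomials in real Ginibre ensembles, {\it J. Phys. A} {\bf 42} (2009) 012001.

\bibitem{GG} C. D. Godsil and I. Gutman, On the matching polynomial of a graph, in {\it Algebraic Methods in Graph Theory}, Vol. I (North-Holland, Amsterdam, 1981) 241--249.

\bibitem{BLP} D. Beck, Z. Lv and A. Potechin, On the second moment of the determinant of random symmetric, Wigner, and Hermitian matrices, arXiv:2409.14620.

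\bibitem{GK} F. G\"otze and H. K\"osters, On the second-order correlation function of the characteristic polynomial of a Hermitian Wigner matrix, arXiv:0803.0926.

\bibitem{Kosters} H. K\"osters, On the second-order correlation function of the characteristic polynomial of a real symmetric Wigner matrix, arXiv:0803.0932.

\bibitem{JNNPZ} R. A. Janik, W. N\"orenberg, M. A. Nowak, G. Papp and I. Zahed, Correlations of eigenvectors for non-Hermitian random matrix models, {\it Phys. Rev. E} {\bf 60} (1999) 2699--2705.

\bibitem{Federer} H. Federer, {\it Geometric Measure Theory} (Springer, New York, 1969).

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, Cambridge, 2010).

\end{thebibliography}
\end{document}
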